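# On epi-universal locally nilpotent groups and torsion-free covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göbel, Shelah and Wallutis proved that, if $\lambda=\lambda^{<\lambda}$, some locally nilpotent group of cardinality $\lambda$ maps onto all locally nilpotent groups of cardinality at most $\lambda$. We obtain such a group directly, as a subgroup of a cartesian product. The proof needs no auxiliary results and assumes only $\lambda=2^{<\lambda}$.

The same authors also assert that the group can be chosen torsion-free. We show that, for these cardinals, this is true exactly when $\lambda\le\aleph_1$. In fact, every locally nilpotent group of cardinality at most $\aleph_1$ is an image of a torsion-free locally nilpotent group, while one of cardinality $2^{\aleph_1}$ is not. Thus Problem 3.47 of the Kourovka Notebook has a negative answer.

## Introduction

A variety of groups contains, in each infinite cardinality $\lambda$, a group which maps onto all its members of cardinality at most $\lambda$, provided the variety is non-trivial: a relatively free group will do. For a class without free objects, the existence of such an *epi-universal* group requires an argument. We study this question for the class $\mathcal{LN}_\lambda$ of locally nilpotent groups of cardinality at most $\lambda$.

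The main theorem of Göbel, Shelah and Wallutis [GSW, Theorem 2.8] gives an epi-universal group in $\mathcal{LN}_\lambda$ when $\lambda=\lambda^{<\lambda}$. Their proof, the only one known to us, records the nilpotency classes of finite sets of generators in a function. It attaches a "pseudo-free" group to each such function, establishes retractions between these groups, and obtains a universal function from Jónsson's theorem.

In §1 we keep the idea of recording nilpotency classes, but use no presentations, retractions or model theory. That section alone proves the theorem, under the weaker hypothesis $\lambda=2^{<\lambda}$ (Theorem 1.3). This hypothesis also admits singular strong limit cardinals, and under GCH it admits all infinite cardinals.

The next two sections deal with torsion. Call $H$ a *torsion-free cover* of $G$ if $H$ is torsion-free and locally nilpotent and maps onto $G$. A problem of Mal'cev, recorded by Plotkin in [KN, 3.47], asks whether every locally nilpotent group has such a cover. The 2026 edition of [KN] lists it as unsolved, with positive answers for periodic groups by Levich and Tokarenko [LT] and for countable groups by Romanovskiĭ. In [GSW, Proposition 2.5 and Corollary 2.7] it is asserted that pseudo-free groups are torsion-free, so that covers always exist and the epi-universal group is torsion-free.

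**These additional assertions are false in general.** In §2 we construct, in ZFC, a locally nilpotent group without a torsion-free cover (Theorem 2.4), and we locate the gap in [GSW] (Remark 2.5). In §3 we prove that covers do exist up to cardinality $\aleph_1$. This decides the torsion-free version of the theorem for every cardinal considered in [GSW] (Theorem 3.4). A last short section treats other local classes.

Throughout, $\lambda$ is infinite. Homomorphisms and permutations are written on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. We write $\operatorname{cl}G$ for the nilpotency class of $G$, and $[X]^{<\aleph_0}$ for the set of finite subsets of $X$.

## §1 Existence of epi-universal groups

The construction combines two familiar devices. We generate a subgroup of a product, as in Birkhoff's construction of free algebras, and we index the generators by descriptions of initial segments, as is done for universal graphs.

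**Construction 1.1** Let $\{G_i\mid i\in I\}$ represent the isomorphism types in $\mathcal{LN}_\lambda$. Enumerate $G_i=\{g_{i\alpha}\mid\alpha<\lambda\}$, allowing repetitions, and define $c_{i\alpha}\colon[\alpha+1]^{<\aleph_0}\to\omega$ by
$$c_{i\alpha}(U)=\operatorname{cl}\langle g_{i\beta}\mid\beta\in U\rangle .$$
Let $T$ be the set of all pairs $(\alpha,c)$ with $\alpha<\lambda$ and $c\colon[\alpha+1]^{<\aleph_0}\to\omega$. For $(\alpha,c)\in T$ define $x_{\alpha,c}\in\prod_{i\in I}G_i$ by
$$x_{\alpha,c}(i)=\begin{cases}g_{i\alpha}&\text{if }c_{i\alpha}=c,\\ 1&\text{otherwise.}\end{cases}$$
Put $E=\langle x_{\alpha,c}\mid(\alpha,c)\in T\rangle$. □

**Proposition 1.2** *The group $E$ is locally nilpotent and maps onto every $G_i$.*

**Proof.** The $i$-th projection sends $x_{\alpha,c_{i\alpha}}$ to $g_{i\alpha}$, so it maps $E$ onto $G_i$.

Let $S\subseteq T$ be finite and non-empty, and let $E_S$ be generated by the corresponding elements. Let $U$ be the set of first entries of the pairs in $S$, and put
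$$n=\max\{c(U\cap(\alpha+1))\mid(\alpha,c)\in S\}.$$
Fix $i\in I$. If no $(\alpha,c)\in S$ satisfies $c=c_{i\alpha}$, the $i$-th projection of $E_S$ is trivial. Otherwise take such a pair with $\alpha$ maximal. The projection then lies in $\langle g_{i\beta}\mid\beta\in U\cap(\alpha+1)\rangle$, whose class is $c(U\cap(\alpha+1))\le n$. All projections of $E_S$ thus have class at most $n$, and so does $E_S$. □

It remains to count the generators.

**Theorem 1.3** *If $\lambda=2^{<\lambda}$, in particular if $\lambda=\lambda^{<\lambda}$, then $\mathcal{LN}_\lambda$ contains an epi-universal group.*

**Proof.** The number of functions $[\alpha+1]^{<\aleph_0}\to\omega$ is $\aleph_0$ for finite $\alpha$, and $2^{|\alpha|}\le\lambda$ for infinite $\alpha<\lambda$. Hence $|E|\le|T|=\lambda$, and Proposition 1.2 applies. □

## §2 Non-existence of torsion-free covers

The obstruction in this section comes from conjugation by a square root. We use the following standard facts on Mal'cev completions (see [B], [Kh, Ch. 9]). A torsion-free nilpotent group $H$ embeds in a torsion-free nilpotent group $H^*$ of the same class, in which every element has a unique $m$-th root for each $m\ge1$ and has a positive power in $H$. Homomorphisms between torsion-free nilpotent groups extend to their completions. Recall also that free nilpotent groups are torsion-free.

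**Lemma 2.1** *For each $d\ge2$ there is $k_d\ge1$ such that, for every $q=2^k$ with $k\ge k_d$, some group word $w(X,Y)$ has the following properties.*

**(a)** *There is an odd $m$ such that $w(a,y)=a^{qm}[a,y]^{qm/2}$ whenever $\operatorname{cl}\langle a,y\rangle\le2$.*

**(b)** *If $a,b,y$ lie in a torsion-free nilpotent group $H$, and both $\langle a,y\rangle$ and $\langle b,y\rangle$ have class at most $d$, then*
$$\operatorname{cl}\langle w(a,y),w(b,y)\rangle\le\operatorname{cl}\langle a,b\rangle .$$

**Proof.** Let $F$ be free nilpotent of class $d$ on $X,Y$, and let $Z=Y^{-1/2}XY^{1/2}\in F^*$. Choose $k_d\ge1$ and an odd $m$ with $Z^{2^{k_d}m}\in F$. For $q=2^k$ with $k\ge k_d$, let $w$ be a word representing $Z^{qm}\in F$.

In the completion of the free nilpotent group of class 2, the image of $Z$ is $X[X,Y]^{1/2}$, and the second factor is central. So $w=X^{qm}[X,Y]^{qm/2}$ in the free nilpotent group of class 2. This proves (a).

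For (b), let $r$ be the square root of $y$ in $H^*$. The assignments $(X,Y)\mapsto(a,y)$ and $(X,Y)\mapsto(b,y)$ define homomorphisms $F^*\to H^*$, and both send $Y^{1/2}$ to $r$. Therefore $w(a,y)=(a^{qm})^r$ and $w(b,y)=(b^{qm})^r$ lie in $\langle a,b\rangle^r$. □

In finite 2-groups the inequality in (b) can fail by an arbitrary amount.

**Construction 2.2** Let $k,n\ge1$, $q=2^k$ and $\Omega=(\mathbb Z/q\mathbb Z)^2$. Define permutations $a,y$ of $\Omega$ by
$$(i,j)a=(i+1,j),\qquad (i,j)y=(i,j+i).$$
Then $a^q=y^q=1$ and $(i,j)[a,y]=(i,j+1)$. Thus $Q=\langle a,y\rangle$ is a finite 2-group of class 2.

Let $D$ be the dihedral group generated by involutions $\sigma,\tau$ whose product has order $2^n$; its class is $n$. Form the wreath product
$$P(k,n)=D^\Omega\rtimes Q,$$
a finite 2-group. Let $t\in D^\Omega$ have entry $\sigma$ at $(0,0)$, entry $\tau$ at $(0,q/2)$, and entry 1 elsewhere. Put $b=a^t$. □

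**Proposition 2.3** *The elements $a,b,y$ of $P(k,n)$ satisfy:*

**(1)** $\operatorname{cl}\langle a,y\rangle=\operatorname{cl}\langle b,y\rangle=2$;

**(2)** $\operatorname{cl}\langle a,b\rangle\le 2^k+k$, *independently of $n$;*

**(3)** $\operatorname{cl}\langle w(a,y),w(b,y)\rangle=n$ *for any word $w$ satisfying Lemma 2.1(a) with $q=2^k$.*

**Proof.** Since $y$ fixes $(0,0)$ and $(0,q/2)$, it commutes with $t$. Hence $\langle b,y\rangle=Q^t$, which gives (1).

The conjugates $t^{a^i}$ $(0\le i<q)$ are involutions with the disjoint supports $\{(i,0),(i,q/2)\}$. They generate a group of order $2^q$ normalized by $a$. So $\langle a,t\rangle$ has order $2^{q+k}$, and (2) follows.

The element $z=[a,y]^{q/2}$ is an involution exchanging $(0,0)$ and $(0,q/2)$. We have $w(a,y)=z$ and $w(b,y)=w(a^t,y^t)=z^t$. The product $zz^t=t^zt$ has entries $\tau\sigma$ and $\sigma\tau$ at these two points, and 1 elsewhere. Its order is therefore $2^n$, and $\langle z,z^t\rangle\cong D$. □

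We now arrange these finite groups so that any proposed cover conflicts with one of them.

**Theorem 2.4** *There is a locally nilpotent group of cardinality $2^{\aleph_1}$ which has no torsion-free cover.*

**Proof.** For each $\beta<\omega_1$ choose an injection $\alpha\mapsto k(\alpha,\beta)$ from $\beta$ into the positive integers. Let $\Phi$ be the set of all functions from $\{(\alpha,\beta)\mid\alpha<\beta<\omega_1\}$ to $\omega$. In the cartesian product
$$\prod_{\alpha<\beta<\omega_1,\ f\in\Phi}P\big(k(\alpha,\beta),\,f(\alpha,\beta)+1\big)$$
define elements $u_\gamma$ $(\gamma<\omega_1)$ and $v_g$ $(g\in\Phi)$ by
$$u_\gamma(\alpha,\beta,f)=\begin{cases}a&\text{if }\gamma=\alpha,\\ b&\text{if }\gamma=\beta,\\ 1&\text{otherwise,}\end{cases}\qquad v_g(\alpha,\beta,f)=\begin{cases}y&\text{if }g=f,\\ 1&\text{otherwise.}\end{cases}$$
They generate a group $G$ of cardinality $|\Phi|=2^{\aleph_1}$.

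To see that $G$ is locally nilpotent, take finite sets $A\subseteq\omega_1$ and $B\subseteq\Phi$. Project $\langle u_\gamma,v_g\mid\gamma\in A,\ g\in B\rangle$ to a coordinate $(\alpha,\beta,f)$ and apply Proposition 2.3.

- If $\{\alpha,\beta\}\not\subseteq A$, the image has class at most 2.
- If $\alpha,\beta\in A$ and $f\notin B$, the image lies in $\langle a,b\rangle$. Its class is bounded in terms of $k(\alpha,\beta)$, and only finitely many pairs $(\alpha,\beta)$ occur.
- Only finitely many coordinates remain, and the corresponding factors are nilpotent.

The classes of the projections are thus bounded, so the subgroup is nilpotent.

Suppose that $H$ is a torsion-free cover of $G$. Choose preimages $a_\gamma\in H$ of the $u_\gamma$ and define $f\in\Phi$ by
$$f(\alpha,\beta)=\operatorname{cl}\langle a_\alpha,a_\beta\rangle .$$
Let $h\in H$ be a preimage of $v_f$. For some $d\ge2$ the set
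$$S=\{\gamma<\omega_1\mid\operatorname{cl}\langle a_\gamma,h\rangle\le d\}$$
is uncountable. Choose $\beta\in S$ with $S\cap\beta$ infinite. By injectivity, some $\alpha\in S\cap\beta$ satisfies $k(\alpha,\beta)\ge k_d$.

Let $w$ be the word given by Lemma 2.1 for $d$ and $k(\alpha,\beta)$. Part (b), applied in $\langle a_\alpha,a_\beta,h\rangle$, gives
$$\operatorname{cl}\langle w(a_\alpha,h),w(a_\beta,h)\rangle\le f(\alpha,\beta).$$
But the image of this subgroup in the coordinate $(\alpha,\beta,f)$ is $\langle w(a,y),w(b,y)\rangle$. By Proposition 2.3(3) it has class $f(\alpha,\beta)+1$, a contradiction. □

**Remark 2.5** Let $c\colon[M]^{<\aleph_0}\to\omega$ be increasing with respect to inclusion. The pseudo-free group $\operatorname{Fr}(M,c)$ of [GSW] has generators indexed by $M$, subject to the relations that those indexed by a finite set $U$ generate a group of class at most $c(U)$.

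Such a group can have torsion already for $M=\{a,b,y\}$. Let $c$ be 1 on the subsets of $\{a,b\}$ and on $\{y\}$, let it be 2 on $\{a,y\}$ and $\{b,y\}$, and put $c(M)=\operatorname{cl}P(1,2)$. In $P(1,2)$ the involutions $a,b$ commute, since $ab=t^at$ is an involution. So there is a homomorphism $\operatorname{Fr}(M,c)\to P(1,2)$ respecting $a,b,y$.

For $d=q=2$, the proof of Lemma 2.1 allows $w=X^2[X,Y]$. The element
$$\big[\,a^2[a,y],\ b^2[b,y]\,\big]\in\operatorname{Fr}(M,c)$$
is non-trivial by Proposition 2.3(3). By Lemma 2.1(b) it is trivial modulo the torsion subgroup. This contradicts [GSW, Proposition 2.5].

The proof given there works in a free group $F$ with lower central terms $F^n$. It replaces the normal closure of the relators by the subgroup they generate, using $k^f\equiv k \pmod{F^{n+1}}$. This congruence holds for $k\in F^n$, but need not hold for relators of smaller weight. Our choice of $c$ was suggested by the presentation of $UT_4(\mathbb Z)$ due to Biss and Dasgupta [BD], which has a further relation besides those on pairs of generators. □

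## §3 Existence of torsion-free covers up to $\aleph_1$

Small covers can be built by successive amalgamations. To keep these torsion-free we use the classical passage to groups $1+R$, where $R$ is a nilpotent ring without identity. Such a group is nilpotent. It is torsion-free if $R$ is additively torsion-free, as one sees by taking logarithms in $R\otimes\mathbb Q$.

We also need P. Hall's multiplication polynomials [H, §6]. A finitely generated torsion-free nilpotent group has elements $s_1,\dots,s_h$ such that each element is uniquely $s_1^{e_1}\cdots s_h^{e_h}$ with $e_i\in\mathbb Z$, and the $i$-th coordinate of a product is
$$e_i+e_i'+p_i(e_1,\dots,e_{i-1},e_1',\dots,e_{i-1}')$$
for a rational polynomial $p_i$. The use of polynomial functions in the next proof also goes back to Hall.

**Lemma 3.1** *Let $\varphi$ be a homomorphism from a finitely generated torsion-free nilpotent group $N$ to a finite $p$-group $P$, and let $J$ be the augmentation ideal of $\mathbb F_pP$. Then $\varphi$ factors as $N\to1+R\to1+J$, where $R$ is a torsion-free nilpotent ring and the second map comes from a ring homomorphism $R\to J$.*

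**Proof.** The ideal $J$ is nilpotent, say $J^m=0$. Put $\xi_i=s_i\varphi-1$. Then
$$(s_1^{e_1}\cdots s_h^{e_h})\varphi=\sum_{0\le j_1,\dots,j_h<m}\binom{e_1}{j_1}\cdots\binom{e_h}{j_h}\,\xi_1^{j_1}\cdots\xi_h^{j_h}.\tag{$*$}$$

Choose an integer $B\ge2$ exceeding the degrees of all $p_i$, and give $e_i$ weight $B^i$. For any $u\in N$, replacing a polynomial function $f(g)$ by $f(gu)-f(g)$ lowers its weighted degree and annihilates constants. Let $\Delta$ be the augmentation ideal of $\mathbb ZN$. Its power $\Delta^k$ is spanned by the products $(u_1-1)\cdots(u_k-1)$. Hence the additive extension of $f$ to $\mathbb ZN$ vanishes on $\Delta^k$ once $k$ exceeds the weighted degree of $f$.

Choose such a $k$ for all the products of binomial coefficients in $(*)$. These functions take values in $\mathbb Z$, so they also vanish on the ideal
$$W=\{r\in\Delta\mid lr\in\Delta^k\text{ for some integer }l\ge1\}.$$
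By $(*)$, the ring homomorphism $\mathbb ZN\to\mathbb F_pP$ annihilates $W$. Take $R=\Delta/W$. □

**Lemma 3.2** *Let $N_1\rtimes H_0$ and $N_2\rtimes H_0$ be finitely generated torsion-free nilpotent groups, and let $L=(N_1*N_2)\rtimes H_0$ be their free product amalgamating $H_0$. Every homomorphism $\varphi$ from $L$ to a locally nilpotent group factors through a torsion-free nilpotent group.*

**Proof.** We first prove this for the restriction of $\varphi$ to $N=N_1*N_2$. The group $N\varphi$ is finitely generated nilpotent, so it is residually finite and has finite torsion subgroup. It therefore embeds in the direct product of a torsion-free nilpotent group and finitely many finite groups of prime power order. Treating the factors separately, we need only consider a map from $N$ to a finite $p$-group $P$.

Lemma 3.1 supplies ring homomorphisms $R_1\to J$ and $R_2\to J$ for $N_1$ and $N_2$. Choose $m$ with $R_1^m=0$, $R_2^m=0$ and $J^m=0$. The free product of the rings $R_1,R_2$ is the direct sum of the alternating tensor products
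$$R_1\oplus R_2\oplus(R_1\otimes R_2)\oplus(R_2\otimes R_1)\oplus(R_1\otimes R_2\otimes R_1)\oplus\cdots .$$
The summands of length at least $m$ form an ideal, which the induced map to $J$ annihilates. The quotient $R$ is additively the sum of the remaining summands, so it is torsion-free. It is nilpotent, since a product of $m^2$ elements of $R_1\cup R_2$ has either $m$ consecutive factors from one ring or at least $m$ alternating blocks. Thus $N\to1+R\to1+J$ is a factorization of the required kind.

Now return to the given $\varphi$. By the above, for some $c$ its restriction to $N$ factors through the largest torsion-free quotient $\overline N$ of $N$ of class at most $c$. The kernel of $N\to\overline N$ is characteristic, so $\varphi$ factors through the torsion-free group $\overline N\rtimes H_0$.

Finally, $H_0$ acts nilpotently on $N^{\rm ab}=N_1^{\rm ab}\oplus N_2^{\rm ab}$, and hence on each tensor power of $N^{\rm ab}$. The lower central factors of $\overline N$ are quotients of these tensor powers. As $\overline N$ and $H_0$ are nilpotent, so is $\overline N\rtimes H_0$. □

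The following induction adapts the method of 2-ladders, due to Ditor and Dobbertin, which is used for lifting problems of size $\aleph_1$ in lattice theory (see the survey [W]).

**Proposition 3.3** *Every locally nilpotent group of cardinality at most $\aleph_1$ has a torsion-free cover.*

**Proof.** Enumerate the group as $G=\{g_\alpha\mid\alpha<\omega_1\}$, allowing repetitions. We shall construct an increasing function $d\colon[\omega_1]^{<\aleph_0}\to\omega$.

Once $d$ is defined on the finite subsets of $X\subseteq\omega_1$, let $H(X)$ be the locally nilpotent group $\operatorname{Fr}(X,d)$ modulo its torsion subgroup. Its generators $x_\alpha$ $(\alpha\in X)$ are universal among families in torsion-free groups satisfying
$$\operatorname{cl}\langle x_\alpha\mid\alpha\in U\rangle\le d(U)\qquad(U\in[X]^{<\aleph_0}).\tag{+}$$
For $Y\subseteq X$, sending the generators outside $Y$ to 1 defines a homomorphism $H(X)\to H(Y)$, because $d(U\cap Y)\le d(U)$. So $H(Y)$ is naturally a retract of $H(X)$, and $H(X)$ is the union of its subgroups $H(U)$ with $U$ finite.

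Call $X$ *good* if $x_\alpha\mapsto g_\alpha$ defines a homomorphism $H(X)\to G$. Subsets and directed unions of good sets are good. We define $d$ recursively so that every ordinal $\alpha\le\omega_1$ is good. Start with $d(\emptyset)=0$, and take unions at limit ordinals.

Suppose that $\alpha<\omega_1$ is good. Write $\alpha$ as the union of finite sets $\emptyset=U_0\subseteq U_1\subseteq\cdots$, and put $V_n=U_n\cup\{\alpha\}$. Set $d(V_0)=1$. Then $H(V_0)$ is infinite cyclic, so $V_0$ is good.

Assume that $d$ has been extended to the subsets of $V_n$ and that $V_n$ is good. The maps of $H(V_n)$ and $H(U_{n+1})$ to $G$ agree on the common retract $H(U_n)$. By Lemma 3.2, the resulting map from the amalgamated product factors through a torsion-free nilpotent group $K$. To each subset of $V_{n+1}$ contained in neither $V_n$ nor $U_{n+1}$ assign the $d$-value
$$\max\{\operatorname{cl}K,\ d(V_n),\ d(U_{n+1})\}.$$
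The function $d$ remains increasing, and the images in $K$ of the generators indexed by $V_{n+1}$ satisfy (+). We obtain homomorphisms $H(V_{n+1})\to K\to G$, which show that $V_{n+1}$ is good.

Hence $\alpha+1=\bigcup_nV_n$ is good. At the end of the recursion, $H(\omega_1)$ is a torsion-free cover of $G$. □

Together, the three sections give the correct form of the torsion-free statement.

**Theorem 3.4** *Let $\lambda=2^{<\lambda}$. Then $\mathcal{LN}_\lambda$ contains a torsion-free epi-universal group if and only if $\lambda\le\aleph_1$.*

**Proof.** If $\lambda\le\aleph_1$, the group $E$ of Theorem 1.3 has a torsion-free cover by Proposition 3.3. Choose one preimage of each element of $E$. These generate a torsion-free epi-universal member of $\mathcal{LN}_\lambda$.

If $\lambda\ge\aleph_2$, then $2^{\aleph_1}\le2^{<\lambda}=\lambda$. So $\mathcal{LN}_\lambda$ contains the group of Theorem 2.4, which is not an image of any torsion-free member. □

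## §4 Other local classes

The argument of §1 uses very little about nilpotency. Let $\mathcal V_0\subseteq\mathcal V_1\subseteq\cdots$ be non-empty classes of groups closed under isomorphisms, subgroups and cartesian products. Let $\mathcal{LV}_\lambda$ consist of the groups of cardinality at most $\lambda$ in which each finitely generated subgroup belongs to some $\mathcal V_n$.

**Theorem 4.1** *If $\lambda=2^{<\lambda}$, then $\mathcal{LV}_\lambda$ contains an epi-universal group.*

**Proof.** In §1, replace $\mathcal{LN}_\lambda$ by $\mathcal{LV}_\lambda$ and read $\operatorname{cl}H$ as the least $n$ with $H\in\mathcal V_n$. The proof of Proposition 1.2 embeds $E_S$ in a product of members of a single $\mathcal V_n$, so $E_S\in\mathcal V_n$. The count of generators is unchanged. □

For varieties $\mathcal V_n$ this contains [GSW, Theorem 3.4]. We may also take $\mathcal V_n$ to be the torsion-free groups of class at most $n$. Thus, whenever $\lambda=2^{<\lambda}$, a single torsion-free group in $\mathcal{LN}_\lambda$ maps onto all those members of $\mathcal{LN}_\lambda$ which have a torsion-free cover.
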